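\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\mathit{smooth}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\Split}{\textsc{Split}}

\title{Construction Sequences from Bridges\\ and Certifying 3-Connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Tutte and of Barnette and Gr\"unbaum, a $3$-connected graph can be reduced to $K_4$ by \emph{contractions}, and also by \emph{removals}, without losing $3$-connectedness. Schmidt showed that both sequences can be computed in $O(|V|^2)$ time and derived a certifying $3$-connectedness test. We give a short proof of this result that relies on no other theorem. It enlarges a prescribed subdivision in rounds, each of which adds one tree from every bridge. If two loops are replaced by range minimum queries, the same algorithm runs in linear time.
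\end{abstract}

\section{Introduction}

A \emph{construction sequence} builds a $3$-connected graph $G$ from $K_4$ by small operations that preserve $3$-connectedness. Read backwards, the sequences of Tutte~\cite{Tutte61} and of Barnette and Gr\"unbaum~\cite{BG69} (see also~\cite{Tutte66}) reduce $G$ by contracting and by removing edges, respectively. Such a sequence is easy to check. Computing it therefore gives a \emph{certifying} test in the sense of Blum and Kannan~\cite{BK89}, which the linear-time tests in~\cite{HT73,MR92} are not.

Schmidt~\cite{Schmidt10} computed both sequences in $O(|V|^2)$ time, starting from an arbitrary prescribed subdivision in $G$. His algorithm sparsifies $G$ with the method of Nagamochi and Ibaraki~\cite{NI92} and then runs a new search for every path it adds. There are two kinds of search, one of which has to cope with the parallel links created by the other, and a separate transformation is needed to get rid of these links. He later reached linear time~\cite{Schmidt13} from a start subdivision that the algorithm chooses itself. That proof uses five types of chains, groups of chains called caterpillars, and an overlap graph of intervals.

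We add trees instead of single paths: from each bridge of the current subdivision we take one tree that reaches \emph{all} attachments of the bridge. This has three effects. The trees never create parallel links. Once a tree is added, the rest of its bridge is attached only to that tree and to branch nodes, so a plain recursion along each link finds a valid order of the trees. Finally, every attachment we look at is paid for by an edge we add, so no sparsification is needed. The quadratic bound thus follows from two short lemmas and one depth-first search, without Menger's theorem or any other cited result. One more paragraph gives linear time, even from a prescribed subdivision; we have not found the latter in the literature.

Several ingredients are not ours. The framework of BG-paths and expand operations, the conversion to contractions and the backward verification are from~\cite{Schmidt10}; we reprove what we use. Bridges are classical~\cite{Tutte66}, and triconnectivity tests based on the bridges of ears appear in~\cite{MR92,FRT93}. Closest to our rounds is~\cite{Schmidt13}, which also keeps the subdivision closed under ancestors in a DFS-tree and orders the bridges attached to a path by their attachments. Our first $K_4$-subdivision is a variant of a textbook construction~\cite[Section~3.2]{Diestel}, and the listing technique in Section~\ref{sec:linear} is Muthukrishnan's~\cite{Muthu02}.

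Section~\ref{sec:sequences} recalls the operations. Section~\ref{sec:prescribing} contains the main argument, Section~\ref{sec:representations} converts its output into removals and contractions, and Section~\ref{sec:certifying} bounds the running time and verifies the certificate.

\section{Construction Sequences}\label{sec:sequences}

The input is a simple graph $G$ with $n\geq 4$ nodes, $m$ edges and minimum degree $\delta(G)$. Other graphs may have parallel edges, but no loops. We write $N(v)$ for the set of neighbors of $v$. A \emph{separator} is a set of at most two nodes whose deletion leaves a disconnected graph. A graph is \emph{$3$-connected} if it has at least four nodes and no separator.

\subsection{Tutte's Contractions}

The graph $J/xy$ arises from $J$ by \emph{contracting} the edge $xy$: we identify $x$ and $y$, discard loops and merge parallel edges. A \emph{sequence of contractions} leads from $G$ to $K_4$ through $3$-connected graphs. In particular, both endnodes of each contracted edge have at least three neighbors.

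\begin{lemma}[Tutte]\label{lem:tutte}
If $|N(x)|,|N(y)|\geq 3$ and $J/xy$ is $3$-connected, then $J$ is $3$-connected.
\end{lemma}
\begin{proof}
Let $|Z|\leq 2$. If $x,y\notin Z$, then $J-Z$ is connected because $(J/xy)-Z$ is. Otherwise, say $x\in Z$. Then $J-(Z\cup\{y\})$ is connected, as it is $J/xy$ minus at most two nodes, and $y$ has a neighbor in it unless $y\in Z$.
\end{proof}

\subsection{Barnette and Gr\"unbaum's Operations}

A \emph{BG-operation} inserts a new edge $xy$ into a graph, where
\begin{enumerate}[label=(\alph*),nosep]
\item $x$ and $y$ are distinct old nodes, or
\item $x$ subdivides an edge $ab$ and $y$ is an old node other than $a$ and $b$, or
\item $x$ and $y$ subdivide edges $ab$ and $cd$ with $\{a,b\}\neq\{c,d\}$.
\end{enumerate}
It is \emph{basic} if it creates no parallel edges.

\begin{lemma}\label{lem:bg}
If $J'$ arises from a $3$-connected graph $J$ by a BG-operation, then $J'$ is $3$-connected. Moreover, one contraction per new node leads from $J'$, through $3$-connected graphs, to a graph that has $J$ as a spanning subgraph (up to parallel edges).
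\end{lemma}
\begin{proof}
Case (a) is clear. In case (b), contracting $xa$ gives $J$ plus the edge $ay$. In case (c) we may assume $d\notin\{a,b\}$, and contracting $yd$ gives the result of an operation (b) on $J$. Lemma~\ref{lem:tutte} applies both times, since new nodes have three neighbors and the number of neighbors of an old node does not decrease.
\end{proof}

\emph{Smoothing} a node of degree two replaces it and its edges by one edge between its two neighbors. \emph{Removing} $xy$ deletes this edge and smooths those endnodes that are left with degree two. This undoes a BG-operation that inserted $xy$ into a $3$-connected graph. As in~\cite{Schmidt10}, a \emph{sequence of removals} leads from $G$ to $K_4$ through $3$-connected graphs, and each removed edge must satisfy
\begin{equation}\label{eq:side}
|N(x)|\geq 3,\qquad |N(y)|\geq 3,\qquad |N(x)\cup N(y)|\geq 5 .
\end{equation}
Every edge of a $3$-connected graph on at least five nodes satisfies~\eqref{eq:side}, for otherwise $(N(x)\cup N(y))\setminus\{x,y\}$ would be a separator.

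\subsection{Subdivisions in $G$}

Let $S\subseteq G$ be a subdivision of a $3$-connected graph, which we denote by $\sm(S)$. The nodes of degree at least three in $S$ are \emph{real}. The paths of $S$ that correspond to edges of $\sm(S)$ are its \emph{links}, and links with the same endnodes are \emph{parallel}. We call $S$ a \emph{frame} if it has no parallel links.

Let $P$ be a path in $G$ that has its two endnodes, but no other node and no edge, in $S$. It is a (basic) \emph{BG-path} if adding it to $S$ performs a (basic) BG-operation on $\sm(S)$. Comparing with (a)--(c) shows:
\begin{equation}\label{eq:basic}
\text{If $S$ is a frame and no link contains both endnodes of $P$, then $P$ is a basic BG-path.}
\end{equation}
An \emph{expand operation} adds a subdivided $K_{1,3}$ that meets $S$ exactly in its three leaves, all of which are real. It creates no parallel links. It can be carried out by two BG-paths: first the path between two of the leaves, then the path to the third.

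\section{Growing a Prescribed Subdivision}\label{sec:prescribing}

\begin{lemma}\label{lem:tree}
Let $S$ be a frame and let $T\subseteq G$ be a tree that has its leaves, but no other node and no edge, in $S$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item some two leaves of $T$ lie on no common link, or
\item $T$ has at least three leaves, and all of them are real.
\end{enumerate}
Then $T$ can be added to $S$ by basic BG-paths, preceded in case \textup{(ii)} by one expand operation. In particular, $S\cup T$ is a frame.
\end{lemma}
\begin{proof}
In case (i), begin with the path between the two leaves and use~\eqref{eq:basic}. In case (ii), begin with the subtree spanned by three leaves. Now let $T'$ be the part of $T$ added so far and let $p$ be a leaf of $T$ outside $T'$. Follow $T$ from $p$ to the first node $q$ of $T'$. The leaves of $T'$ are real and $q$ is not one of them, so every link through $q$ lies in $T'$ and misses $p$. By~\eqref{eq:basic} we can add the path from $p$ to $q$, and we repeat.
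\end{proof}

A \emph{bridge} of $S$ is either an edge outside $S$ with both endnodes in $S$, or a component of $G-V(S)$ together with its edges to $S$. The nodes of a bridge that lie in $S$ are its \emph{attachments}. A \emph{tree of} the bridge is a tree in it whose leaves are exactly the attachments. If there are at least two attachments, such a tree exists: take a spanning tree of the component and one edge to each attachment, and prune.

The following procedure is one \emph{round} on a frame $S$. Its bridges and links are always those of $S$, whereas ``real'' refers to the current subgraph, which grows as trees are added.

\begin{enumerate}
\item If a bridge other than a single edge has at most two attachments, stop and output them. Otherwise fix a tree of every bridge.
\item For every link $v_0v_1\dots v_k$ with $k\geq 2$, call $\Split(0,k)$.
\item Add all trees that have not been added yet.
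\end{enumerate}

\noindent The call $\Split(s,t)$ does nothing if $t=s+1$. Otherwise:
\begin{itemize}[nosep]
\item Find $s<i<t$ and a bridge $B$ that is attached to $v_i$ and to some $p\notin\{v_s,\dots,v_t\}$. If there is none, stop and output $\{v_s,v_t\}$.
\item If $v_i$ is not yet real, add the tree of $B$.
\item Call $\Split(s,i)$ and $\Split(i,t)$.
\end{itemize}

\begin{lemma}\label{lem:round}
If a round stops early, its output is a separator of $G$. Otherwise it adds the tree of every bridge, each in accordance with Lemma~\ref{lem:tree}, and makes all nodes of $S$ real.
\end{lemma}
\begin{proof}
The output of step~1 separates the component from the rest of $S$. If $\Split(s,t)$ stops, then $\{v_s,v_t\}$ separates $v_{s+1},\dots,v_{t-1}$ and the bridges attached to them from the nodes of $S$ outside the link.

Whenever $\Split(s,t)$ is called, $v_s$ and $v_t$ are real. Indeed, this holds for $v_0$ and $v_k$, and $v_i$ is real before the recursive calls. Suppose that the chosen $v_i$ is not yet real. Then the tree of $B$ has not been added, since $v_i$ is one of its leaves. The only link of the current frame through $v_i$ is part of $v_s\dots v_t$ and so misses $p$. Hence (i) holds.

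After step~2 all nodes of $S$ are real, so the remaining trees with at least three leaves satisfy (ii). Any other remaining tree is an edge $uv$. Each added tree is an edge or has a branch node, so every current link between two nodes of $S$ is a single edge. As $G$ is simple, no link joins $u$ and $v$, and (i) holds.
\end{proof}

\begin{theorem}[Schmidt~\cite{Schmidt10}]\label{thm:existence}
Let $\delta(G)\geq 3$ and let $H\subseteq G$ be a frame. The following are equivalent:
\begin{align}
&\text{$G$ is $3$-connected;}\label{eq:conn}\\
&\text{$G$ can be constructed from $H$ by basic BG-paths and expand operations;}\label{eq:expand}\\
&\text{$G$ can be constructed from $H$ by BG-paths.}\label{eq:paths}
\end{align}
\end{theorem}
\begin{proof}
Assume~\eqref{eq:conn} and perform rounds, starting with $S=H$, as long as $S\neq G$. No round stops early and each adds an edge, which gives~\eqref{eq:expand}. Writing each expand operation as two BG-paths gives~\eqref{eq:paths}. If~\eqref{eq:paths} holds, then $G=\sm(G)$ is $3$-connected by Lemma~\ref{lem:bg}.
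\end{proof}

Subdivisions $H$ with parallel links never arise in our algorithm. They may be prescribed nevertheless; see Section~\ref{sec:parallel}.

\section{Representations}\label{sec:representations}

Let $C_1,\dots,C_z$ be the BG-paths of a sequence~\eqref{eq:expand}, with each expand operation written as two paths. We store the sequence by giving label $i$ to the edges of $C_i$ and label $0$ to those of $H$. Let $G_i=\sm(H\cup C_1\cup\dots\cup C_i)$.

\begin{lemma}\label{lem:backward}
If $G_0=K_4$, the labels yield a sequence of removals and a sequence of contractions of $G$ in $O(m)$ time.
\end{lemma}
\begin{proof}
We make a \emph{backward pass} over $i=z,\dots,1$. The path $C_i$ is a single edge of $G_i$, and removing it gives $G_{i-1}$. The two edges at a node that is smoothed carry the same label, which we pass on to the new edge. With doubly linked incidence lists, and a pointer from each label to the edge that received it last, each removal takes constant time and reveals the BG-operation it undoes.

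For each of these operations we output the contractions of Lemma~\ref{lem:bg}. They leave extra edges behind, which do not harm $3$-connectedness. The last graph has four nodes and is therefore $K_4$.

The removals satisfy~\eqref{eq:side} unless some $G_i$ with $i\geq 1$ has only four nodes. In that case $i=1$ and the sequence begins with an expand operation, so $G_2$ is $K_4$ plus a node $x$ with neighbors $a,b,c$. We then finish by removing $ab$ and $cx$ from $G_2$ instead. The graph between these two removals has five nodes and arises from $K_4$ by operation~(b).
\end{proof}

\section{A Certifying Test in $O(n^2)$}\label{sec:certifying}

We first check in linear time that $G$ is connected and that $\delta(G)\geq 3$. If not, the empty set or the neighborhood of a node is a separator.

\paragraph{The first frame.}
If no $H$ is prescribed, grow a path until its last node has a neighbor on the path other than its predecessor. The latest such neighbor closes a chordless cycle $C$. Since $\delta(G)\geq 3$, the graph $G-V(C)$ has a component. If this component has at most two neighbors on $C$, they form a separator. Otherwise, a minimal tree that joins three of them through the component forms a $K_4$-subdivision $H$ with $C$. This takes linear time.

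\paragraph{Finding the trees.}
Run one depth-first search on $G-V(H)$, starting in each component at a neighbor of $H$. Number the nodes of $H$ first and the others in preorder. The descendants of $w$, including $w$, form an interval $D(w)$ that starts at $w$. Every edge leaving $D(w)$ ends in $H$ or at a proper ancestor of $w$, and thus at a node smaller than $w$.

At the start of each round, $S$ will contain all ancestors of its nodes outside $H$. The components of $G-V(S)$ are then the sets $D(w)$ for which $w\notin S$ is a root or has its parent in $S$. Let $\nxt(p,w)$ be the smallest neighbor of $p$ that is at least $w$, or $\infty$ if there is none. We tabulate these values once, in $O(n^2)$ time. The attachments of $D(w)$ are the nodes $p<w$ with $\nxt(p,w)\in D(w)$, and we list them in $O(n)$ time.

As the tree of this bridge we take, for each attachment $p$, the edge from $p$ to $\nxt(p,w)$ and the DFS-path from there up to $w$. Some attachment is adjacent to $w$, and every node of the tree lies on a path from this attachment to another one. So the leaves are exactly the attachments. The tree contains $w$, and adding it keeps $S$ closed under ancestors. We trace it in time linear in its size by climbing from each leaf to the part already traced. The same climbing, with the tree rooted at a leaf of the first path, produces the paths of Lemma~\ref{lem:tree}.

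\paragraph{Running $\Split$.}
At the start of a round, mark each inner node of a link with that link and its position on it. Let $B$ be a bridge with a non-real attachment. If all attachments of $B$ lie on the link of this one, let $\ell(B)$ and $r(B)$ be their smallest and largest position. Otherwise let $\ell(B)=-1$ and $r(B)=n$. For an inner node $v_i$, let $\ell_i$ be the minimum of $\ell(B)$ and $r_i$ the maximum of $r(B)$ over the bridges attached to $v_i$, and remember bridges that attain them. Then $\Split(s,t)$ has to find $s<i<t$ with $\ell_i<s$ or $r_i>t$, which a scan does in $O(n)$ time.

\begin{theorem}[Schmidt~\cite{Schmidt10}]\label{thm:main}
In $O(n^2)$ time one can compute either a separator of $G$ or all of the following:
\begin{itemize}[nosep]
\item the sequences~\eqref{eq:expand} and~\eqref{eq:paths} from any prescribed subdivision $H\subseteq G$ of a $3$-connected graph,
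\item a sequence of removals and a sequence of contractions from $G$ to $K_4$,
\item a certificate of $3$-connectedness that can be verified in $O(m)$ time.
\end{itemize}
\end{theorem}
\begin{proof}
We perform rounds until $S=G$ or a separator is found; if $H$ has parallel links, the first round is extended as in Section~\ref{sec:parallel}. Lemma~\ref{lem:round} gives correctness. For the last two items we start from the $K_4$-subdivision above and use Lemma~\ref{lem:backward} and Section~\ref{sec:verifying}.

Over the whole run, each node plays the role of $w$ at most once and is chosen as $v_i$ at most once. Hence the table, the listings and the scans cost $O(n^2)$.

Everything else costs $O(n+m)$. After the first round, the links with inner nodes lie in the trees of the previous round. The nodes $w$ and the single-edge bridges are found in the adjacency lists of the nodes that were new in that round, so each list is read a constant number of times. The remaining work for a bridge is linear in the size of its tree, which contains all attachments, and all trees are edge-disjoint.
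\end{proof}

A multigraph can be tested by first discarding its loops and repeated edges in linear time.

\subsection{Verifying the Sequence}\label{sec:verifying}

The certificate is the labeling of Section~\ref{sec:representations}, with $G_0=K_4$. The verifier runs the backward pass. Before removing $xy$, it checks in constant time that
\begin{itemize}[nosep]
\item the edge is still present,
\item each endnode of degree three has three distinct neighbors, and
\item $N(x)\setminus\{y\}\neq N(y)\setminus\{x\}$ if both endnodes have degree three.
\end{itemize}
These conditions say precisely that the removal undoes operation (a), (b) or (c), according to whether zero, one or two nodes are smoothed. The verifier also checks that merged edges have equal labels, and that a $K_4$ with all labels $0$ remains. A correct labeling passes these tests, and a graph that passes them is $3$-connected by Lemma~\ref{lem:bg}.

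\subsection{Prescribed Parallel Links}\label{sec:parallel}

Suppose that $H$ has parallel links. A \emph{bundle} is the union of all current links with the same two endnodes. With bundles in place of links,~\eqref{eq:basic} and Lemma~\ref{lem:tree} hold by the same arguments, and no new parallel links are created.

Call a link of $H$ \emph{intact} as long as it has inner nodes and none of them is real. Between steps~1 and~2 of the first round, we \emph{inspect} every bridge: if it has an attachment $u$ inside an intact link and another one outside the bundle of $u$, we add its tree. We inspect a bridge once more after the first time that a link with one of its attachments as an inner node ceases to be intact. That attachment now lies outside the bundle of every intact link, so after the second inspection the bridge has no attachment inside an intact link. All inspections together take linear time.

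At the end, every bridge attached inside an intact link therefore has all its attachments in the bundle of that link. So if an intact link remains, its endnodes form a separator. If none remains, we have a frame because $G$ is simple, and steps~2 and~3 proceed as before.

\subsection{Linear Time}\label{sec:linear}

Here we use one standard result~\cite{BF00}: on a RAM, an array can be preprocessed in linear time so that the position of a minimum (or maximum) in any given subarray is found in constant time.

\begin{theorem}\label{thm:linear}
Theorem~\ref{thm:main} holds with running time $O(n+m)$.
\end{theorem}
\begin{proof}
Only the scans in $\Split$ and the use of the table $\nxt$ exceed this bound. Each scan is replaced by one query on $(\ell_i)$ and one on $(r_i)$.

Instead of the table, list all pairs $(p,z)$ with $pz\in E(G)$, $p<z$ and $z\notin H$, sorted by $z$. The \emph{key} of $(p,z)$ is the largest node of $N(p)\cup\{p\}$ that is smaller than $z$. Bucket sort gives the list and the keys in linear time. The pairs with $z\in D(w)$ form a subarray. Among them, those with key less than $w$ are exactly the pairs $(p,\nxt(p,w))$ for the attachments $p$ of $D(w)$. To report them, find the smallest key and, if it is less than $w$, recurse on both sides of it~\cite{Muthu02}. This takes time linear in the number of attachments, which is at most the size of the tree of the bridge.
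\end{proof}

\end{document}
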